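\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\Q{\mathbb Q}
\def\p{\mathfrak p}
\def\cA{\mathcal A}
\def\cT{\mathcal T}
\def\cM{\mathcal M}

\title[Artin's conjecture for arbitrary families]{Uniform bounds in Artin's conjecture\\ for arbitrary families of Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field of degree $d$. For each prime $\ell$, let $K_\ell$ be any finite Galois extension of $K$ containing the $\ell$-th roots of unity. Artin's conjecture, Serre's cyclicity problem and their analogues for abelian varieties ask for the primes of $K$ that split completely in no $K_\ell$. We prove that, however the fields are entangled, the expected density is either zero or at least an Artin constant times a positive number depending only on $d$. Under the Extended Riemann Hypothesis and mild bounds on degrees and discriminants, a comparable proportion of such primes occurs in all intervals $(x,x+x^{1-\eta}]$ with $x$ large, where $\eta>0$ depends only on $d$. In particular, the non-zero cyclicity densities of elliptic curves over fields of degree $d$ are bounded away from zero. For points on abelian varieties we obtain bounds that are independent of the dimension.
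\end{abstract}

\keywords{primitive root, Artin's conjecture, entanglement, cyclic reduction}
\subjclass[2020]{11A07, 11R45, 11G05, 11N36}

\maketitle

\section{Introduction}

We study Artin's conjecture on primitive roots together with the problems modelled on it; an account of these can be found in Moree's survey~\cite{Moree}. Let $K$ be a number field of degree $d$. With finitely many exceptions, an element $\alpha\in K^\times$ is a primitive root modulo a prime $\p$ exactly when $\p$ splits completely in none of the fields $K_\ell=K(\zeta_\ell,\sqrt[\ell]{\alpha})$, with $\ell$ prime. The division fields $K_\ell=K(E[\ell])$ of an elliptic curve describe in the same way its primes of cyclic reduction. In both cases the Extended Riemann Hypothesis for Dedekind zeta functions (ERH) implies that the primes in question have density
$$
\dens=\sum_{n\text{ square-free}}\frac{\mu(n)}{[K_n:K]},\qquad K_n:=\prod_{\ell\mid n}K_\ell\,,
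$$
see Hooley~\cite{Hooley}, Lenstra~\cite{Lenstra} and, for Serre's elliptic version, \cite{Murty,CS}.

The fields $K_\ell$ are in general entangled, so this density is not an Euler product and it can vanish unexpectedly. For primitive roots, Perucca and Shparlinski~\cite{PS} showed that a non-zero density differs from the relevant Artin constant by a factor bounded in terms of $K$. Their proof describes the entanglements by Kummer theory. For elliptic curves, Campagna and Stevenhagen~\cite{CS} factor the density using a set of critical primes that depends on the curve. Even for a fixed field, no uniform description of the Galois groups is known, and in higher dimension much less is known.

We show that no such description is needed. Let $K_\ell$ be \emph{arbitrary} finite Galois extensions of $K$ with $\zeta_\ell\in K_\ell$, and set
$$
\cA:=\prod_{\ell\in\cT}\Bigl(1-\frac1\ell\Bigr),\qquad
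\cT:=\bigl\{\ell:\ [K_\ell:K(\zeta_\ell)]<\sqrt{\log\ell}\,\bigr\}.
$$
Let $W_d:=(3d)^{C\log\log 16d}$ for a suitable absolute constant $C$. By Theorem~\ref{lower}, either there is an obstruction in a field $K_n$ with $n\le W_d$, or
\begin{equation}\label{intro1}
\dens\ge \cA/W_d\,.
\end{equation}
Together with an easy upper bound, this contains the uniform bounds of~\cite{PS} over number fields. For elliptic curves, Merel's theorem in Oesterl\'e's form gives $\cA\gg d^{-4}$. So \emph{every} elliptic curve over \emph{every} field of degree $d$ satisfies
$$
\dens(E)=0\qquad\text{or}\qquad \dens(E)\gg \frac1{d^4W_d}\,,
$$
and one prime of cyclic reduction of characteristic larger than $W_d$ forces the second alternative (Theorem~\ref{elliptic}). For Artin's problem for a point on an abelian variety, as posed in~\cite{Virdol,HT}, the bound depends only on $d$ and on the divisibility of the point. It depends neither on the variety nor on its dimension (Theorem~\ref{abelian}). These statements about $\dens$ are unconditional.

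We also count the primes themselves. Goldstein~\cite{Goldstein} proposed Artin's conjecture for general families, and Weinberger~\cite{Weinberger} showed that it fails without further hypotheses. Murty~\cite{Murty} proved it under ERH for families of rapidly growing degree that satisfy two conditions. The first bounds the discriminants. The second asks that few primes of norm up to $x$ split completely in some $K_\ell$ with $\ell>\sqrt x/\log^2x$; it lies beyond the reach of the Chebotarev theorem and needs a separate argument for each family. We obtain a positive proportion without the second condition. Assume ERH, that $\cT$ is finite, that the root discriminant of $K_\ell$ is at most a fixed power of $\ell$, and that $\dens\ne0$. Then Theorem~\ref{primes} gives, for large $x$,
\begin{equation}\label{intro2}
\#\{\p:\ x<N\p\le x+y,\ \p\text{ splits completely in no }K_\ell\}\ge \eta\,\cA\,\frac{y}{\log x}
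\end{equation}
whenever $x^{1-\eta}\le y\le x$, where $\eta>0$ depends only on $d$.

The error term in Hooley's theorem only locates a prime with a given primitive root in intervals of length about $x\log\log x/\log x$. We do not know of an earlier result of the form~\eqref{intro2} even for $\alpha=2$. Over $\Q$ the length $x^{0.93}$ suffices, see Theorem~\ref{rational}. The point from which~\eqref{intro2} holds is also controlled: for primitive roots over $\Q$, uniformity of this kind is due to Fan and Pollack~\cite{FP}.

An unconditional proof that every admissible integer is a primitive root for infinitely many primes has recently been announced~\cite{OpenAI}, and so have proofs of ERH (see~\cite{ERH} and its references). We use neither, and we keep ERH as an explicit hypothesis. We do not prove an asymptotic formula for general families, and we do not claim that $W_d$ is optimal. The Lang--Trotter problem on primitive points is not given by complete splitting conditions and is not covered.

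The bound~\eqref{intro1} rests on two steps. A minimality argument gathers into one field of bounded degree all the $K_\ell$ that could cause an obstruction. Over this field we then choose an automorphism at random, one cyclotomic layer at a time, forcing it to move $\zeta_\ell$ wherever there is room to do so. The main point is that this forcing barely raises the probability of being trivial on \emph{any} Galois extension. Such stepwise changes of measure are borrowed from the work on covering systems of Hough~\cite{Hough} and of Balister, Bollob\'as, Morris, Sahasrabudhe and Tiba~\cite{BBMST}. For~\eqref{intro2} we follow the idea of Gupta and Murty~\cite{GM} of controlling the factorization of $p-1$. We ask that $p-1$ have no large prime factor, using a switching device familiar from the study of smooth shifted primes~\cite{Pomerance,Friedlander}. It is~\eqref{intro1} that makes the exponent $\eta$ uniform.

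\section{Short intervals for the rational numbers}\label{secQ}

The letters $\ell$, $p$ and $q$ denote prime numbers. We write $\rd(M)$ for the root discriminant of a number field $M$. For $2\le y\le x$ we put
$$
I:=\int_x^{x+y}\frac{dt}{\log t}\sim\frac y{\log x}\,.
$$
Let $M/K$ be a finite Galois extension, with $[K:\Q]=d$, and let $\sigma$ be a central element of its Galois group. Under ERH, the number of unramified primes $\p$ of $K$ with Frobenius $\sigma$ and $x<N\p\le x+y$ is
\begin{equation}\label{cheb}
\frac{I}{[M:K]}+O\bigl(d\sqrt x\,(\log\rd(M)+\log x)\bigr),
\end{equation}
with an absolute constant \cite[Th\'eor\`eme~4]{Serre}. If $M/K$ is unramified outside the primes dividing an integer $R\ge1$, then by \cite[Proposition~5]{Serre}
\begin{equation}\label{hensel}
\rd(M)\le \rd(K)\,R\,[M:K]\,.
\end{equation}

We start with the classical case, in which Hooley's division into ranges can be kept, much as in~\cite{FP}.

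\begin{theorem}\label{rational}
Assume ERH, and let $\alpha\in\Q^\times$ be neither $-1$ nor a square. For all large $x$, there are $\gg_\alpha x^{0.93}/\log x$ primes in $(x,x+x^{0.93}]$ for which $\alpha$ is a primitive root.
\end{theorem}

\begin{proof}
Put $\theta=0.93$ and $y=x^\theta$. Let $\Delta$ be the discriminant of $\Q(\sqrt\alpha)$. Fix a positive multiple $R$ of $\Delta$ that is divisible by the primes up to $100$, by the primes occurring in $\alpha$, and by the primes $\ell$ for which $\alpha$ is an $\ell$-th power.

There is an invertible class $b\bmod R$ with $(\Delta/b)=-1$ and with $b\not\equiv1\pmod\ell$ for all odd $\ell\mid R$. If $\Delta<0$, take the class of $-1$. If $\Delta>0$, then $\Delta$ has a prime factor $q\ne3$, and we alter the class of $-1$ at $q$ so as to change the sign of the character. For $q\ge5$ both signs are taken by classes other than $1$.

By ERH the interval contains $(1+o(1))X$ primes $p\equiv b\pmod R$, where $X=I/\varphi(R)$. For these primes the index of $\alpha$ is coprime to $R$. We bound the number of those for which it is divisible by some $\ell\nmid R$. Set $u=x^{\theta-1/2}/\log^3x$ and $v=x^{1-\theta/2}\log x$.

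For $\ell\nmid R$ the field $\Q(\zeta_\ell,\sqrt[\ell]\alpha)$ has degree $\ell(\ell-1)$. Its largest abelian subfield is $\Q(\zeta_\ell)$, so it is linearly disjoint from $\Q(\zeta_R)$. By~\eqref{cheb} and~\eqref{hensel}, the primes $\ell\le u$ account for at most
$$
X\sum_{\ell>100}\frac1{\ell(\ell-1)}+O_\alpha(u\sqrt x\log x)\le(0.01+o(1))X
$$
primes $p$. If $\ell>v$, then $p$ divides the numerator of $\alpha^k-1$ for some $k\le2x/v$. This leaves $O_\alpha(x^2/v^2)=o(X)$ possibilities for $p$.

For $u<\ell\le v$ we only use $p\equiv1\pmod\ell$. By the Brun--Titchmarsh inequality~\cite{MV} and Mertens' theorem, the contribution is at most
$$
\sum_{u<\ell\le v}\frac{2y}{\varphi(R)(\ell-1)\log(y/R\ell)}
=\Bigl(\int_{\theta-1/2}^{1-\theta/2}\frac{2\,dt}{t(\theta-t)}+o(1)\Bigr)X\,.
$$
The integral equals $\frac2{0.93}\log\frac{0.535\cdot0.5}{0.395\cdot0.43}<0.977$. Hence at least $X/100$ primes remain.
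\end{proof}

\section{Setup for arbitrary families}

\subsection{Notation}
Let $K$ be a number field of degree $d$. For a finite extension $M$ of $K$ we write $G_M=\Gal(\overline K/M)$, and $\lambda$ is the Haar probability measure on $G_K$. The number of prime factors of $n$ is $\omega(n)$. From now on, the constants implied by $O$ and $\ll$ are absolute.

\begin{definition}
An \emph{Artin family} over $K$ consists of a finite Galois extension $K_\ell/K$ with $\zeta_\ell\in K_\ell$, for each prime $\ell$. An \emph{Artin prime} is a prime of $K$ that splits completely in no $K_\ell$.
\end{definition}

For square-free $n$ let $K_n$ be the compositum of the $K_\ell$ with $\ell\mid n$, where $K_1=K$. We put
$$
\dens_n:=\lambda\Bigl(G_K\setminus\bigcup_{\ell\mid n}G_{K_\ell}\Bigr)=\sum_{t\mid n}\frac{\mu(t)}{[K_t:K]},\qquad \dens:=\inf_n\dens_n\,.
$$
The number $\dens$ is the sum of the series in the introduction whenever that series converges absolutely. If $\dens_n=0$, we say that there is an \emph{obstruction at level $n$}. In that case all Artin primes ramify in $K_n$, so there are only finitely many.

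\subsection{The Artin constant of a family}
As in the introduction, $\cT$ is the set of primes $\ell$ with $[K_\ell:K(\zeta_\ell)]<\sqrt{\log\ell}$, and $\cA=\prod_{\ell\in\cT}(1-1/\ell)$. Thus
\begin{equation}\label{large}
[K_\ell:\Q]\ge(\ell-1)\sqrt{\log\ell}\qquad(\ell\notin\cT).
\end{equation}

\begin{example}\label{kummer}
Let $\Gamma\subset K^\times$ be finitely generated and of positive rank, and let $K_\ell=K(\zeta_\ell,\sqrt[\ell]\Gamma)$. The degree $[K_\ell:K(\zeta_\ell)]$ is a power of $\ell$. Taking norms from $K(\zeta_\ell)$ shows that it is $1$ exactly when $\Gamma\subset K^{\times\ell}$. So $\cT$ consists of the odd primes with this property. If $\Gamma\not\subset K^{\times2}$, then $\cA$ agrees with the Artin constant $A_{\mathcal R}$ of~\cite{PS} up to a factor between two positive absolute constants.
\end{example}

\section{Arbitrary entanglements}\label{secent}

\emph{ERH is not used in this section or the next.} Let $z$ be the least integer such that
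$$
z\ge z_0\qquad\text{and}\qquad z/\log z\ge\log d\,.
$$
The absolute constant $z_0\ge3$ will be fixed in the proof of Theorem~\ref{lower}, and until then no implied constant depends on it.

\begin{lemma}\label{few}
If $n$ is square-free and $\varphi(n)\le dz^{\omega(n)}$, then $\omega(n)\ll z/\log z$.
\end{lemma}

\begin{proof}
We have
$$
2^{\omega(n)}\le d\prod_{\ell\mid n}\frac{2z}{\ell-1}\le d\prod_{\ell\le4z}\frac{4z}{\ell}\,.
$$
The logarithm of the last product is $\int_2^{4z}\pi(t)\,dt/t\ll z/\log z$.
\end{proof}

We first find a field of bounded degree over which all the remaining $K_\ell$ are large.

\begin{prop}\label{core}
For every Artin family there is a square-free integer $n$ such that
$$
[K_n:K]\le z^{\omega(n)}\qquad\text{and}\qquad[K_nK_\ell:K_n]\ge z\quad\text{for all }\ell\nmid n\,.
$$
Moreover, $n$ and $[K_n:\Q]$ are at most $e^{O(z)}$.
\end{prop}

\begin{proof}
As $[K_n:K]\ge\varphi(n)/d$, the ratio $[K_n:K]/z^{\omega(n)}$ tends to infinity with $n$. Choose $n$ for which it is least. Comparing $n$ with $1$ and with $n\ell$ gives the two inequalities. Since $\varphi(n)\le[K_n:\Q]\le dz^{\omega(n)}$ and $n\le2^{\omega(n)}\varphi(n)$, the last assertion follows from Lemma~\ref{few}.
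\end{proof}

The next result replaces the explicit study of entanglements. Note that the field $M$ in part (c) is arbitrary.

\begin{prop}\label{measure}
Let $F/K$ be a finite Galois extension, let $\sigma_0\in G_K$, and let $q_1,\dots,q_s$ be primes. Put
$$
F_0=F,\qquad F_j=F_{j-1}(\zeta_{q_j}),\qquad b_j=[F_j:F_{j-1}]\,.
$$
Let $J$ be a set of indices $j$ with $b_j\ge2$, and write $\kappa_j=(1-1/b_j)^{-1}$ for $j\in J$. There is a probability measure $\nu$ on $G_K$ with the following properties.
\begin{enumerate}
\item[(a)] Every $\sigma$ in the support of $\nu$ agrees with $\sigma_0$ on $F$ and moves $\zeta_{q_j}$ for all $j\in J$.
\item[(b)] We have $\nu\le[F:K]\bigl(\prod_{j\in J}\kappa_j\bigr)\lambda$.
\item[(c)] If $M/K$ is a finite Galois extension and $m=[FM:F]$, then there is a subset $J'\subset J$ with at most $\log m/\log2$ elements such that
$$
\nu(G_M)\le\frac1m\prod_{j\in J'}\kappa_j\,.
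$$
\end{enumerate}
\end{prop}

\begin{proof}
We build a random automorphism $\sigma$, starting from $\sigma_0|_F$. An element of $\Gal(F_{j-1}/K)$ has $b_j$ extensions to $F_j$, and at most one of them fixes $\zeta_{q_j}$. If $j\in J$ we choose uniformly among the extensions that move $\zeta_{q_j}$. Otherwise we choose uniformly among all extensions. Finally we extend from $F_s$ to $\overline K$ according to Haar measure. Let $\nu$ be the law of $\sigma$, so that (a) holds. Put $\kappa_j=1$ for $j\notin J$. At step $j$ each extension has probability at most $\kappa_j/b_j$, which gives (b).

For (c), add the field $F_{s+1}=F_sM$ to the tower. The extension of $\sigma$ to it is uniform, so we put $\kappa_{s+1}=1$. Let $M_j=M\cap F_j$. These fields are Galois over $K$ and $M_j\cap F_{j-1}=M_{j-1}$. Hence the restriction map
$$
\Gal(F_j/F_{j-1})\longrightarrow\Gal(M_j/M_{j-1})
$$
is surjective. Suppose that $\sigma|_{F_{j-1}}$ has been chosen and is trivial on $M_{j-1}$. Then the proportion of its extensions to $F_j$ that are trivial on $M_j$ is $1/[M_j:M_{j-1}]$. So the conditional probability that $\sigma$ is trivial on $M_j$ is at most $\kappa_j/[M_j:M_{j-1}]$. When $M_j=M_{j-1}$ we bound it by $1$ instead.

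We multiply these bounds over $1\le j\le s+1$ and take $J'=\{j\in J:M_j\ne M_{j-1}\}$. The product of the degrees $[M_j:M_{j-1}]$ is $[M:M\cap F]=m$. This proves the inequality, and also that $2^{\#J'}\le m$.
\end{proof}

\section{Uniform bounds for the density}

\begin{theorem}\label{lower}
There is an absolute constant $C\ge1$ such that the following holds with $W_d=(3d)^{C\log\log16d}$. An Artin family over a number field of degree $d$ either has an obstruction at some level $n\le W_d$, or satisfies
$$
\dens\ge\cA/W_d\,.
$$
\end{theorem}

\begin{proof}
Take $n$ from Proposition~\ref{core}, and put $F=K_n$ and $D=[F:\Q]$. Suppose that $\dens_n\ne0$, so that some $\sigma_0\in G_K$ is non-trivial on $K_\ell$ for all $\ell\mid n$. Let $P$ be a finite set of primes not dividing $n$. Let $Y$ be the set of $\sigma\in\sigma_0G_F$ that are non-trivial on $K_\ell$ for all $\ell\in P$. We claim that, for a suitable $z_0$,
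\begin{equation}\label{goal}
\lambda(Y)\gg\cA/D^4\,.
\end{equation}
Since $P$ is arbitrary, this gives $\dens\gg\cA/D^4$. The theorem follows, because $n$ and $D$ are at most $e^{O(z)}$ and, once $z_0$ is fixed, $z\ll\log(3d)\log\log(16d)$.

Put $L=\exp(C_1D^3)$, with $C_1$ a large absolute constant. Let $q_1,\dots,q_s$ be the primes in $P$ that are at most $L$ or belong to $\cT$. We apply Proposition~\ref{measure} with
$$
J=\{j:\ b_j\ge z\}\,,
$$
and we call $r$ the product of the $q_j$ with $j\notin J$.

The field $F_s$ contains $\zeta_n$ and all the $\zeta_{q_j}$, so comparing degrees over $\Q$ gives
\begin{equation}\label{budget}
\varphi(n)\prod_{j=1}^s\frac{q_j-1}{b_j}\le D\le dz^{\omega(n)}.
\end{equation}
Each factor $(q_j-1)/b_j$ is a positive integer. We draw two conclusions. First, $\varphi(nr)\le dz^{\omega(nr)}$, so Lemma~\ref{few} yields
\begin{equation}\label{fewr}
\omega(r)\ll z/\log z\,.
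\end{equation}
Secondly, $b_j\ne q_j-1$ for at most $\log D/\log2\ll z$ indices. Those in $J$ have $\kappa_j\le(1-1/z)^{-1}$, so together they contribute a bounded factor to any product of the $\kappa_j$. The other indices in $J$ have $\kappa_j=(1-1/q_j)^{-1}(1+O(q_j^{-2}))$. Therefore
\begin{equation}\label{kappa}
\prod_{j\in J'}\kappa_j\ll\prod_{j\in J'}\Bigl(1-\frac1{q_j}\Bigr)^{-1}\qquad\text{for every }J'\subset J\,.
\end{equation}

Suppose that $\#J'\le t$. The primes $q_j>z+t$ contribute $O(1)$ to the right side of~\eqref{kappa}. The others lie in $(z,z+t]$, and contribute $O(\log(z+t)/\log z)$ by Mertens' theorem. Proposition~\ref{measure}(c) now shows that, for every prime $\ell$,
$$
\nu(G_{K_\ell})\ll f([FK_\ell:F]),\qquad\text{where}\quad f(m):=\frac{\log(z+2\log m)}{m\log z}\,.
$$
The function $f$ is decreasing for $m\ge1$.

We use this to bound the probability that $\sigma\notin Y$. If $\ell=q_j$ with $j\in J$, then $\nu(G_{K_\ell})=0$ because $\zeta_\ell\in K_\ell$. If $\ell\mid r$, then $[FK_\ell:F]\ge z$ by Proposition~\ref{core}. So~\eqref{fewr} gives
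$$
\sum_{\ell\mid r}\nu(G_{K_\ell})\ll\omega(r)f(z)\ll\frac1{\log z}\,.
$$
We fix $z_0$ so that this sum is at most $1/4$. The remaining primes $\ell\in P$ exceed $L$ and are not in $\cT$. By~\eqref{large} they satisfy $[FK_\ell:F]\ge(\ell-1)\sqrt{\log\ell}/D$. The sum of $\nu(G_{K_\ell})$ over them is thus
$$
\ll D\sum_{\ell>L}\frac{\log\log\ell}{\ell\sqrt{\log\ell}}\ll\frac D{(\log L)^{1/3}}=C_1^{-1/3},
$$
and we fix $C_1$ so that it is also at most $1/4$.

We have shown that $\nu(Y)\ge1/2$. By Proposition~\ref{measure}(b) and~\eqref{kappa},
$$
\lambda(Y)\gg\frac1D\prod_{j=1}^s\Bigl(1-\frac1{q_j}\Bigr)\gg\frac{\cA}{D\log L}\,,
$$
which is~\eqref{goal}.
\end{proof}

In particular, if $\cA>0$ then $\dens$ vanishes only because of an obstruction of bounded level. The factor $\cA$ cannot be omitted, by the following upper bound.

\begin{prop}\label{upper}
Let $\cT_0$ be the set of primes with $K_\ell=K(\zeta_\ell)$. Then
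$$
\dens\ll\log\log(16d)\prod_{\ell\in\cT_0}\Bigl(1-\frac1\ell\Bigr).
$$
\end{prop}

\begin{proof}
Form the tower of Proposition~\ref{measure} with $F=K$ and distinct primes $q_1,\dots,q_s\in\cT_0$. If $b_j=q_j-1$, then exactly one of the extensions at step $j$ fixes $\zeta_{q_j}$. So $\dens$ is at most the product of $1-1/q_j$ over these indices. As in~\eqref{budget}, there are at most $\log d/\log2$ other indices. By Mertens' theorem, including them changes the product by a factor $O(\log\log16d)$.
\end{proof}

In Example~\ref{kummer} the sets $\cT$ and $\cT_0$ differ at most by the prime $2$. So we recover the upper and lower bounds of~\cite{PS} for the ratio of a non-zero density to the Artin constant.

\section{Uniform bounds for the number of Artin primes}

\begin{theorem}\label{primes}
Assume ERH. For every $d$ there is $\eta=\eta(d)>0$ with the following property. Consider an Artin family over a field of degree $d$, with $\dens\ne0$. Suppose that $\cT$ is finite, with product $\tau$, and that for some $B\ge1$ we have
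$$
\rd(K_\ell)\le\ell^B\qquad\text{for all }\ell\,.
$$
If $x\ge x_0(d,\tau)B^{1/\eta}$ and $x^{1-\eta}\le y\le x$, then at least $\eta\,\cA\,y/\log x$ Artin primes have norm in $(x,x+y]$.
\end{theorem}

\begin{proof}
Write $W=W_d$. With a small absolute constant $c>0$, we set
$$
\varepsilon=\frac c{dW\log W},\qquad\eta=\frac\varepsilon{4W}\,.
$$
Let $\tau'$ be the product of the primes of $\cT$ exceeding $W$, so that $\varphi(\tau')/\tau'\ll\cA\log W$. For $\ell\mid\tau'$ we replace $K_\ell$ by $K(\zeta_\ell)$. This can only shrink the set of Artin primes. It preserves $\cT$ and the discriminant bound, and it creates no obstruction of level at most $W$. By Theorem~\ref{lower}, the new family has $\dens\ge\cA/W$.

Choose $L\ge\tau$, depending only on $d$ and $\tau$, such that
\begin{equation}\label{tail}
\sum_{\ell>L}\frac d{(\ell-1)\sqrt{\log\ell}}\le\frac{\varepsilon\cA}{4W}\,.
\end{equation}
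Let $n$ be the product of the primes up to $L$. Below, $o(\cdot)$ refers to $x\to\infty$ with $d$ and $\tau$ fixed, uniformly in $y$ and in all families with $B\le x^\eta$.

The root discriminant of a compositum is at most the product of the root discriminants. So for the fields $K_t(\zeta_q)$ and $K_\ell$, with $t\mid n$ and $q,\ell\le x$, the error in~\eqref{cheb} is $O(dx^{1/2+\eta}\log x)$. Since $2\eta<\varepsilon$, the sum of $2^{\omega(n)}x^{1/2-\varepsilon}$ such errors is $o(I)$.

Let $\cM$ be the set of primes $q$ such that
$$
x^{1/2-2\varepsilon}<q\le x^{1/2-\varepsilon}\qquad\text{and}\qquad K_n\cap\Q(\zeta_q)=\Q\,.
$$
If the second condition fails, then all primes of $K_n$ above $q$ are ramified over $\Q$, and $q$ contributes a factor at least $\sqrt q$ to $\rd(K_n)\le n^B$. This happens for $O(x^\eta\log n)$ primes $q$. Hence
$$
\sum_{q\in\cM}\frac1{q-1}=\log\frac{1-2\varepsilon}{1-4\varepsilon}+o(1),
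$$
which lies between $2\varepsilon$ and $3\varepsilon$ for large $x$.

Consider the pairs $(q,\p)$ with $q\in\cM$ and $x<N\p\le x+y$, such that $\p$ splits completely in $K(\zeta_q)$ but in no $K_\ell$ with $\ell\mid n$. For $t\mid n$ we have $[K_t(\zeta_q):K]=(q-1)[K_t:K]$. By inclusion-exclusion and~\eqref{cheb}, the number of pairs is
$$
I\dens_n\sum_{q\in\cM}\frac1{q-1}+o(I)\ge\Bigl(\frac{2\varepsilon\cA}W+o(1)\Bigr)I\,.
$$
If $\p$ splits completely in $K(\zeta_q)$ for a prime $q>d+1$, then $\p\nmid q$, and so $q\mid N\p-1$. As the elements of $\cM$ exceed $(2x)^{1/3}$, each $\p$ occurs in at most two pairs. Let $S$ be the set of primes of degree one that occur. There are $O(d\sqrt x)$ primes of higher degree with norm at most $2x$, so
\begin{equation}\label{S}
\#S\ge\Bigl(\frac{\varepsilon\cA}W+o(1)\Bigr)I\,.
\end{equation}

We remove from $S$ the primes that split completely in some $K_\ell$ with $\ell>L$. By~\eqref{cheb}, \eqref{large} and~\eqref{tail}, the range $\ell\le x^{1/2-\varepsilon}$ removes at most $(\varepsilon\cA/(4W)+o(1))I$ primes.

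Now let $\p\in S$, of norm $p$, split completely in $K_\ell$ with $\ell>x^{1/2-\varepsilon}$. Then $\ell\mid p-1$ and $\ell\notin\cM$, so that
$$
p=qk\ell+1\qquad\text{with}\quad q\in\cM,\quad k\le2x^{3\varepsilon}.
$$
Moreover $k$ is coprime to $\tau'$: if a prime $\ell'\mid\tau'$ divided $p-1$, then $\p$ would split completely in $K_{\ell'}=K(\zeta_{\ell'})$, while $\ell'\mid n$. For given $q$ and $k$, the prime $\ell$ lies in an interval of length $y/(qk)\ge x^{1/3}$. The upper bound sieve \cite[Theorem~2.2]{HR} shows that this interval contains
$$
\ll\frac y{\varphi(qk)\log^2x}
$$
primes $\ell$ for which $qk\ell+1$ is prime. For large $x$ we also have
$$
\sum_{\substack{k\le2x^{3\varepsilon}\\ \gcd(k,\tau')=1}}\frac1{\varphi(k)}
\le\prod_{\substack{\ell'\le2x^{3\varepsilon}\\ \ell'\nmid\tau'}}\Bigl(1+\frac{\ell'}{(\ell'-1)^2}\Bigr)
\ll\frac{\varphi(\tau')}{\tau'}\,\varepsilon\log x\,.
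$$
We sum over $q\in\cM$ and note that at most $d$ primes $\p$ lie above $p$. The number of primes removed in this range is then
$$
\ll d\varepsilon^2\cA(\log W)I=c\,\frac{\varepsilon\cA}WI\,.
$$
For small $c$ it is at most $\varepsilon\cA I/(4W)$. By~\eqref{S}, at least $(2\eta\cA+o(1))I$ Artin primes remain.
\end{proof}

\begin{cor}
Assume ERH. If $\cT$ is finite and $\rd(K_\ell)$ is bounded by a fixed power of $\ell$, then the set of Artin primes is finite or has lower density at least $\eta(d)\cA$.
\end{cor}

\begin{proof}
If $\dens=0$, then Theorem~\ref{lower} provides an obstruction. Otherwise we sum Theorem~\ref{primes} over dyadic intervals.
\end{proof}

\begin{example}
Fix $B\ge1$, and for each $\ell$ choose any integer $2\le a_\ell\le\ell^B$ that is not an $\ell$-th power. The family $\Q(\zeta_\ell,\sqrt[\ell]{a_\ell})$ has $\cT=\varnothing$, and~\eqref{hensel} bounds its discriminants. It has no obstruction, by the choice of $b$ in the proof of Theorem~\ref{rational} for $\alpha=a_2$. So, under ERH, for a positive proportion of primes $p$ there is no $\ell\mid p-1$ such that $a_\ell$ is an $\ell$-th power modulo $p$. Here there is no single sequence $\alpha^k-1$ with which to treat the large primes $\ell$ by Hooley's argument.
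\end{example}

\section{Elliptic curves and abelian varieties}

For an elliptic curve $E/K$, the fields $K(E[\ell])$ form an Artin family, whose density we call $\dens(E)$. At a prime $\p$ of good reduction, with residue field $k_\p$, the group $E(k_\p)$ is cyclic if and only if $\p$ splits completely in no $K(E[\ell])$ with $\p\nmid\ell$. Under ERH such primes have density $\dens(E)$, see \cite[Section~2]{CS}.

To bound $\cT$ we use Oesterl\'e's form of Merel's theorem \cite{Merel}, proved in the appendix to~\cite{DKSS}: if an elliptic curve over a field of degree $m$ has a rational point of prime order $\ell$, then $\ell\le(3^{m/2}+1)^2$. In particular $\log\ell\le3m$.

\begin{prop}\label{degree}
Put $h=48d$. For every elliptic curve $E/K$ and every $\ell\ge5$ we have
$$
[K(E[\ell]):K(\zeta_\ell)]\ge\frac{\log\ell}{3h^2}\,.
$$
\end{prop}

\begin{proof}
Replacing $K$ by $K(E[3])$ does not increase the left side. So we may suppose that $[K:\Q]\le h$ and, by Raynaud's criterion, that $E$ is semistable at a place $v\mid\ell$. Call $k$ the left side, let $H=\Gal(K(E[\ell])/K)$, and let $H_v\subset H$ be an inertia group at $v$. We have
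$$
\#H\le k(\ell-1)\qquad\text{and}\qquad\#H_v\ge(\ell-1)/h\,.
$$
If $\ell\mid\#H$ then $k\ge\ell$, so we suppose that $\ell\nmid\#H$.

If the reduction is supersingular, the $\ell^2-1$ points of order $\ell$ lie in the formal group. Their parameters have positive valuations with sum $v(\ell)\le h$. Hence $\#H_v\ge(\ell^2-1)/h$, and $k\ge\ell/h$.

If the reduction is ordinary or multiplicative, then $H_v$ acts trivially on a one-dimensional quotient of $E[\ell]$. By Maschke's theorem it fixes a point of order $\ell$. This point is defined over a field of absolute degree at most $h[H:H_v]\le h^2k$, so $\log\ell\le3h^2k$.
\end{proof}

\begin{theorem}\label{elliptic}
Let $E$ be an elliptic curve over a number field $K$ of degree $d$. Either its division fields have an obstruction of level at most $W_d$, or
$$
\dens(E)\gg\frac1{d^4W_d}\,.
$$
The second case holds as soon as $E$ has good cyclic reduction at one prime of residue characteristic larger than $W_d$.

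Assume ERH, and let $D_K$ be the absolute value of the discriminant of $K$ and $N_E$ the norm of the conductor of $E$. There is $\gamma=\gamma(d)>0$ such that, in the second case, at least $\gamma y/\log x$ primes of cyclic reduction have norm in $(x,x+y]$ whenever
$$
x\ge\bigl(10\log(3D_KN_E)\bigr)^{1/\gamma}\qquad\text{and}\qquad x^{1-\gamma}\le y\le x\,.
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{degree}, every $\ell\in\cT$ satisfies $\log\ell<9h^4$. So $\tau$ is bounded in terms of $d$, and $\cA\gg d^{-4}$ by Mertens' theorem. The dichotomy now follows from Theorem~\ref{lower}. A prime as in the second assertion is unramified in all $K(E[\ell])$ with $\ell\le W_d$, and its Frobenius is trivial on none of them. This excludes an obstruction of level at most $W_d$.

By~\eqref{hensel} we have $\rd(K(E[\ell]))\le D_KN_E\ell^5$. So Theorem~\ref{primes} applies with $B=10\log(3D_KN_E)$. There are at most $B$ primes of bad reduction, which is negligible. As $B\ge10$, the constant $x_0(d,\tau)$ is absorbed by decreasing $\gamma$.
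\end{proof}

Finally, let $X/K$ be an abelian variety of dimension $g\ge1$, and let $\Gamma$ be an infinite subgroup of $X(K)$. Let $K_\ell$ be the field generated by the points $Q$ with $\ell Q\in\Gamma$; it contains $K(X[\ell])$. A prime $\p\nmid\ell$ of good reduction splits completely in $K_\ell$ exactly when $X(k_\p)/(\Gamma\bmod\p)$ has $\ell$-rank $2g$. Artin's problem for $X$ asks for the primes at which this quotient has a set of fewer than $2g$ generators. The existence of their density under ERH is treated by Virdol~\cite{Virdol} and by Hess and Tomczak~\cite{HT}.

\begin{theorem}\label{abelian}
Let $t$ be the product of the primes $\ell$ with $\Gamma\subset\ell X(K)$. The fields $K_\ell$ form an Artin family. Either it has an obstruction of level at most $W_d$, or
$$
\dens\ge\frac{\varphi(t)}{t\,W_d}\,.
$$
\end{theorem}

\begin{proof}
The product $t$ is finite by the Mordell--Weil theorem. Let $\sigma\in G_K$ be trivial on $X[\ell]$. It acts on $X^\vee[\ell]=\Hom(X[\ell],\mu_\ell)$ by the same scalar as on $\mu_\ell$. Since $X$ and $X^\vee$ are isogenous, $\sigma$ has the same characteristic polynomial on both torsion groups. So the scalar is $1$, and $\zeta_\ell\in K_\ell$.

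Suppose that $m=[K_\ell:K]$ is prime to $\ell$. For $P=\ell Q$ in $\Gamma$, taking the trace of $Q$ gives $mP\in\ell X(K)$, and hence $P\in\ell X(K)$. It follows that $\ell$ divides $[K_\ell:K(\zeta_\ell)]$ whenever $\ell\nmid t$. Thus every prime in $\cT$ divides $t$, so $\cA\ge\varphi(t)/t$, and Theorem~\ref{lower} applies.
\end{proof}

\end{document}
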